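\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Certifying strongly sublinear separators by greedy path packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GG_{c,\eps}$ be the class of graphs in which every $m$-vertex subgraph has a balanced separator of size at most $cm^{1-\eps}$. Dvo\v{r}\'ak gave a polynomial-time algorithm that determines, for any graph $G$, either that $G\in\GG_{c',\eps^2/160}$ or that $G\notin\GG_{c,\eps}$. We give a self-contained two-page proof of this theorem, with $\eps^2/160$ improved to $\eps/12$. The algorithm is a four-step recursion whose only subroutine is breadth-first search.
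\end{abstract}

\section{Introduction}

We write $|H|$ for the number of vertices of a graph $H$. A set $S\subseteq V(H)$ is a \emph{balanced separator} of $H$ if every component of $H-S$ has at most $\frac23|H|$ vertices. As in~\cite{D18}, for $c>0$ and $0<\eps\le1$, let $\GG_{c,\eps}$ be the class of graphs $G$ such that every subgraph $H$ of $G$ has a balanced separator of size at most $c|H|^{1-\eps}$. Membership in this class is a condition on exponentially many subgraphs. Nevertheless, it can be tested approximately.

\begin{theorem}\label{thm:main}
For all $c>0$ and $0<\eps\le1$ there are $c'>0$ and a deterministic polynomial-time algorithm that, for each input graph $G$, determines either that $G\in\GG_{c',\eps/12}$ or that $G\notin\GG_{c,\eps}$.
\end{theorem}

\paragraph{Previous work.}
Dvo\v{r}\'ak~\cite{D18} proved this with $\eps^2/160$ in place of $\eps/12$. Theorem~\ref{thm:main} implies his result, since $\GG_{c',\eps/12}\subseteq\GG_{c',\eps^2/160}$. We know of no other proof and no improvement of the exponent.

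The proof in~\cite{D18} treats large and small subgraphs separately. For large subgraphs, it develops a weighted version of the separator algorithm of Plotkin, Rao and Smith~\cite{PRS}. It then uses linear programming duality and the ellipsoid method to compute distributions on vertex sets whose removal leaves small treewidth. For small subgraphs, it enumerates all graphs on at most $\sqrt{\log|G|}$ vertices, searches for them in $G$ by dynamic programming on tree decompositions, and extends the conclusion to subgraphs of polylogarithmic size. Both parts use the theorem of Dvo\v{r}\'ak and Norin~\cite{DN} that strongly sublinear separators imply polynomial expansion. They use it in the sharper form of Esperet and Raymond~\cite{ER}, which rests on the treewidth sparsifiers of Chekuri and Chuzhoy~\cite{CC}.

\paragraph{What is new.}
Our proof (Sections~\ref{sec:lemmas}--\ref{sec:sound}) uses none of these tools, relies on no cited result, and treats subgraphs of all sizes alike. It also makes the exponent linear in $\eps$. The new idea is to keep $G$ fixed and recurse on a \emph{candidate hitting set} $W\subseteq V(G)$. We greedily pack short paths between vertices of $W$ and use the packing to replace $W$ by several much smaller sets. Whenever $W$ meets all members of a family of pairwise intersecting subgraphs of small radius, so does one of the smaller sets. The algorithm need not know the family, so a single run serves all subgraphs of $G$.

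Section~\ref{sec:fast}, which is not needed for Theorem~\ref{thm:main}, modifies one step so that the running time is $O(|G|^4)$ for all fixed $c$ and $\eps$. We bypass, and do not reprove, the results of~\cite{D18} on weighted separators and fractional treewidth-fragility, which have other applications.

\paragraph{Sources of the ingredients.}
Lemma~\ref{lem:frag} is the recursive separation argument of Lipton and Tarjan~\cite{LT}, and Lemma~\ref{lem:ball} is standard ball growing~\cite{Awe,LR}. Routing pairs one at a time along short uncongested paths is common in cut algorithms; see for instance~\cite{CKPS}. Sampling paths from a flow of low congestion is a known technique~\cite{GM,KL}, and Bonnet and Chang~\cite{BC} use it, as we do, to contradict a separator hypothesis. Our version needs only a union bound and no expander. The ``big'' subgraphs of Section~\ref{sec:sound} form a shallow bramble in the sense of Bousquet, Cames van Batenburg, Esperet, Joret and Micek~\cite{BCEJM}. The exchange of hitting sets in that section appears in their comparison of bramble number with linkedness.

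\section{Two standard lemmas}\label{sec:lemmas}

Fix $c$ and $\eps$, and put $C=c/(1-(2/3)^\eps)$. A graph has \emph{radius at most $r$} if it has a vertex at distance at most $r$ from all its vertices.

\begin{lemma}\label{lem:frag}
If $F\in\GG_{c,\eps}$ and $t\ge1$, then there is a set $S\subseteq V(F)$ with $|S|\le C|F|/t^{\eps}$ such that every component of $F-S$ has at most $t$ vertices.
\end{lemma}

\begin{proof}
While some component $K$ has more than $t$ vertices, delete a balanced separator of $K$ of size at most $c|K|^{1-\eps}$, and pay for it by charging $c|K|^{-\eps}$ to each vertex of $K$. The components in which a given vertex is charged have more than $t$ vertices, and each is at most $2/3$ the size of the previous one. So the vertex pays at most $ct^{-\eps}\sum_{i\ge0}(2/3)^{i\eps}=C/t^\eps$ in total.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $m,r\ge1$ be integers and let $J$ be any graph with $|J|\le m$. There is a set $Z\subseteq V(J)$ with $|Z|\le(m\ln m)/r$ such that every component of $J-Z$ has radius at most $r$.
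\end{lemma}

\begin{proof}
Pick a vertex, and let $B_i$ be the set of vertices at distance at most $i$ from it. The ratios $|B_i|/|B_{i+1}|$ for $0\le i<r$ have product at least $1/m$. Choose $i$ with the largest ratio; this ratio is at least $m^{-1/r}\ge1-(\ln m)/r$. Put $B_{i+1}\setminus B_i$ into $Z$, which cuts off $B_i$ as a component of radius at most $r$. Delete $B_{i+1}$ and repeat in the remaining graph. At most a $(\ln m)/r$ fraction of each deleted set enters $Z$.
\end{proof}

\section{The algorithm}\label{sec:alg}

Let $G$ be the input graph, $n=|G|$, and $a=\lceil10/\eps\rceil$. For a set $W\subseteq V(G)$ we always write
\[
w=|W|\quad\text{and}\quad k=\lfloor w^{1/a}\rfloor,\qquad\text{so that}\quad k^{10}\le w^\eps\le w.
\]
Fix a positive integer $w_0$, depending only on $c$ and $\eps$, such that
\begin{equation}\label{eq:k}
k>\max\{100,\ C,\ 4\log_2w\}\qquad\text{whenever } w>w_0.
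\end{equation}
The algorithm calls $\Test(V(G))$ and accepts $G$ if no call rejects. The graph $G$ is the same in all calls.

\medskip
\noindent\textbf{Procedure} $\Test(W)$.
\begin{enumerate}
\item If $w\le w_0$, return.
\item Start with an empty list $\PP$ of paths. At all times, let $X$ be the set of vertices of $G$ lying on at least $w/k$ paths of $\PP$. For each ordered pair $(u,v)\in W\times W$ in turn, including those with $u=v$: if $G-X$ contains a $u$--$v$ path with at most $k$ vertices, add one such path to $\PP$.
\item If $|X|>w/k$, reject $G$ and halt.
\item For each $u\in W\setminus X$, call $\Test(X\cup N_u)$, where
$N_u=\{v\in W\setminus X:\operatorname{dist}_{G-X}(u,v)<k\}$.
\end{enumerate}

From now on, $\PP$ and $X$ denote their values at the end of Step~2. No path through a vertex is added after that vertex enters $X$. Hence
\begin{equation}\label{eq:load}
\text{every vertex lies on fewer than } w/k+1\le2w/k \text{ paths of }\PP.
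\end{equation}
Let $u\in W\setminus X$. Since $X$ only grows during Step~2, every pair $(u,v)$ with $v\in N_u$ received a path. All these paths contain $u$, and $u\notin X$. Hence
\begin{equation}\label{eq:ball}
|N_u|<w/k.
\end{equation}

\paragraph{Running time.}
A call performs $O(w^2)$ breadth-first searches and makes at most $w$ recursive calls. By Step~3 and~\eqref{eq:ball}, these are on sets of size less than $2w/k$, so the recursion has depth $O(\log n)$. Moreover, $w^{1/a}<k+1\le(k/2)^2$ gives $2w/k\le w^{\theta}$, where $\theta=1-1/(2a)$. So the sets at depth $i$ have size at most $n^{\theta^i}$, and there are at most $n^{1+\theta+\theta^2+\cdots}=n^{2a}$ calls at each depth. The running time is therefore polynomial.

\section{Rejection is correct}\label{sec:complete}

\begin{lemma}\label{lem:complete}
If $G\in\GG_{c,\eps}$, then for every $W\subseteq V(G)$ with $w>w_0$, Step~2 ends with $|X|\le w/k$.
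\end{lemma}

\begin{proof}
Suppose $|X|>w/k$. Each vertex of $X$ lies on at least $w/k$ paths of $\PP$, and each path has at most $k$ vertices, so $|\PP|>w^2/k^3$. Let $U$ be the set of vertices on the paths of $\PP$; then $|U|\le w^2k<w^3$.

Define a \emph{cut} to be a pair $(S,\Pi)$, where $S\subseteq U$ has size at most $w/k^3$ and $\Pi$ is a partition of $W$ into parts of size at most $w/k^4$. There are at most $(|U|+1)^w\,w^w\le w^{4w}$ cuts. A cut \emph{catches} a path if the path meets $S$ or has both ends in the same part of $\Pi$. By~\eqref{eq:load}, and since each ordered pair received at most one path, the number of paths of $\PP$ caught by a given cut is at most
\[
\frac{w}{k^3}\cdot\frac{2w}{k}+w\cdot\frac{w}{k^4}=\frac{3w^2}{k^4}<\frac{|\PP|}{2}.
\]
Choose $wk$ paths from $\PP$ independently and uniformly at random. The probability that some cut catches all of them is at most $w^{4w}2^{-wk}$, which is less than $1$ by~\eqref{eq:k}. So we can fix a choice for which no cut catches all the chosen paths.

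The union $F$ of the chosen paths is a subgraph of $G$ with at most $wk^2$ vertices. Apply Lemma~\ref{lem:frag} to $F$ with $t=w/k^4$. Since $t^\eps\ge w^\eps/k^4\ge k^6$, the resulting set $S$ has size at most $Cwk^2/k^6\le w/k^3$. Let $\Pi$ group the vertices of $W$ by the component of $F-S$ containing them, with the vertices outside $F-S$ as singletons. Then $(S,\Pi)$ is a cut. Every chosen path meets $S$ or lies in one component of $F-S$, so this cut catches them all, a contradiction.
\end{proof}

\section{Acceptance is correct}\label{sec:sound}

Suppose the algorithm accepts $G$. Let $H$ be a subgraph of $G$ with $m\ge1$ vertices, and put $r=\lceil m^{1/(a+1)}\rceil$. Call a subgraph of $H$ \emph{big} if it has more than $m/2$ vertices and radius at most $r$. Any two big subgraphs share a vertex, so their union has diameter at most $4r$.

Among the sets on which $\Test$ was called, let $W$ be a smallest one that meets every big subgraph. It exists because $V(G)$ is such a set. We claim that
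\begin{equation}\label{eq:claim}
w\le w_0\quad\text{or}\quad k\le4r.
\end{equation}
Suppose not. Then $\Test(W)$ reached Step~4 and made at least one recursive call, as $|X|<w$. All its recursive calls are on sets that are smaller than $W$ and contain $X$. So, by the choice of $W$, some big subgraph $D$ avoids $X$. Pick $u\in V(D)\cap W$. If $D'$ is any big subgraph avoiding $X$, then $D\cup D'$ is a subgraph of $G-X$ of diameter at most $4r<k$, so the nonempty set $V(D')\cap W$ lies in $N_u$. Thus $X\cup N_u$ meets every big subgraph. This contradicts the choice of $W$ and proves~\eqref{eq:claim}.

Since $w<(k+1)^a$, it follows that $w\le w_0+(4r+1)^a$. Apply Lemma~\ref{lem:ball} to $H-W$ to obtain a set $Z$. Every component of $H-W-Z$ has radius at most $r$. It avoids $W$, so it is not big, and therefore has at most $m/2$ vertices. Hence $(W\cap V(H))\cup Z$ is a balanced separator of $H$ of size at most
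\begin{equation}\label{eq:final}
w_0+(4r+1)^a+\frac{m\ln m}{r}\ \le\ w_0+(9^a+\ln m)\,m^{1-1/(a+1)}.
\end{equation}
We have $a+1<10/\eps+2\le12/\eps$, so $1/(a+1)>\eps/12$. The right side of~\eqref{eq:final} is therefore at most $c'm^{1-\eps/12}$ for a constant $c'$ depending only on $c$ and $\eps$. Thus $G\in\GG_{c',\eps/12}$.

If instead the algorithm rejects, then $G\notin\GG_{c,\eps}$ by Lemma~\ref{lem:complete}. This proves Theorem~\ref{thm:main}.\qed

\section{A faster variant}\label{sec:fast}

The degree of the polynomial in Section~\ref{sec:alg} depends on $\eps$. A second use of Lemma~\ref{lem:ball} removes this dependence. Implied constants below may depend on $c$ and $\eps$.

\begin{proposition}
Theorem~\ref{thm:main} holds with running time $O(n^2(n+e))$ on graphs with $n$ vertices and $e$ edges.
\end{proposition}

\begin{proof}
Replace Step~4 by the following. Put $R=100\lceil\log_2w\rceil$. Let $J$ be the graph on $W\setminus X$ in which two distinct vertices are adjacent if their distance in $G-X$ is less than $k/R$. The proof of Lemma~\ref{lem:ball} finds, in time $O(w^3)$, a set $Y$ of size at most $w/100$ such that every component of $J-Y$ has radius at most $R$. Each component lies in some $N_u$, so it has fewer than $w/100$ vertices by~\eqref{eq:k} and~\eqref{eq:ball}. Starting with $A_1=A_2=\emptyset$, add the components one at a time to the currently smaller of $A_1$ and $A_2$. Then $|A_i|\le0.51w$. For $i=1,2$, call $\Test(W_i)$, where $W_i=X\cup Y\cup A_i$.

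Apart from recursion, a call takes time $O(w^2(n+e))$. Since $|W_i|\le0.53w$ and $2\cdot0.53^2<1$, the sum of $w^2$ over all calls is $O(n^2)$. This gives the running time. Rejection is still correct by Lemma~\ref{lem:complete}.

For acceptance, choose $H$, $r$ and $W$ as in Section~\ref{sec:sound}, and suppose that $w>w_0$ and $k>4rR$. Consider the vertices of $W$ that lie in big subgraphs avoiding $X\cup Y$. They are pairwise at distance at most $4r<k/R$ in $G-X$. So they form a possibly empty clique of $J-Y$, and lie in a single $A_i$. Then $W_i$ meets every big subgraph, contrary to the choice of $W$.

Hence $w\le w_0$ or $w^{1/a}=O(r\log w)$, and in both cases $w=O((r\log(2r))^a)$. The separator bound~\eqref{eq:final} grows only by a factor polylogarithmic in $m$, so it is still $O(m^{1-\eps/12})$.
\end{proof}

\end{document}
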